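\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\f}{\mathbf f}
\newcommand{\rr}{\mathbf r}
\newcommand{\g}{\mathbf g}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bo}{\mathbf o}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\Lim}{\mathsf{lim}}
\newcommand{\Pres}{\mathrm{Pres}}
\newcommand{\Wd}{\mathrm{Wd}}

\begin{document}
\title[The vanishing range of $\f\rr$-codes]{Differential forms and the optimal vanishing range of $\f\rr$-codes}
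\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher limits of an arbitrary $\f\rr$-code are identified with the cohomology of the same code evaluated in a ring of noncommutative differential forms. For a code of order $n$ they vanish above degree $n$, and the words of length $n$ determine whether the $n$th limit vanishes. No algorithm goes further: for all $n\geq 3$ and $1\leq i\leq n-1$, it is undecidable whether the $i$th limit of a code of order $n$ is the zero functor.
\end{abstract}
\maketitle

\section{Introduction}

Let $G=F/R$ be a group presented as a quotient of a free group. Write $\g$ for the augmentation ideal of $\Z[G]$, and put
$$
\f=(F-1)\Z[F],\qquad \rr=(R-1)\Z[F].
$$
An \emph{$\f\rr$-code} is a finite expression $\bc$ built from these two ideals by sums, products and intersections \cite[Definition 4.2]{IMP}. It defines a functor on the category $\Pres(G)$ of free presentations of $G$. Its higher limits $\Lim^i\bc$ are functors of $G$, and together they are called the \emph{translation} of $\bc$. For instance \cite{IM,IMP},
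\begin{align*}
&\Lim^1(\rr\rr+\f\rr\f)=H_3(G), && \Lim^2(\rr\rr+\f\rr\f)=\g\otimes_{\Z[G]}\g,\\
&\Lim^1(\rr\rr+\f\f\f)=\mathsf{Tor}(G_{ab},G_{ab}), && \Lim^2(\rr\rr+\f\f\f)=G_{ab}\otimes G_{ab}.
\end{align*}

This language was introduced by Ivanov and Mikhailov \cite{IM}, and an extension of its alphabet is studied in \cite{GIM}. Ivanov, Mikhailov and Pavutnitskiy proved that a code has finite $\f$-degree, and therefore has only finitely many non-zero higher limits \cite[Theorem 4.4]{IMP}. They also compiled a dictionary of short codes, treating them one at a time. The lack of a general method of translation is pointed out in \cite{IMP} and again in \cite{Mik}.

We ask \emph{which} limits of a given code are non-zero. The \emph{order} of $\bc$ is the least $n$ such that $\rr^n\subset\bc$ for all presentations. For a code of order $n$ we prove the following.
\begin{itemize}
\item The $\f$-degree is $n-1$ (for $G\neq1$), and $\Lim^i\bc=0$ for $i>n$. The functor $\Lim^n\bc$ is non-zero if and only if $\rr^n$ is the only word of length $n$ contained in $\bc$ (Theorem \ref{top}).
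\item For every $n\geq3$ and every $1\leq i\leq n-1$, no algorithm decides whether $\Lim^i\bc$ is the zero functor. One cannot even separate the codes with $\Lim^i\bc\neq0$ from the codes all of whose limits vanish (Theorem \ref{main}).
\end{itemize}
The vanishing for $i>n$ is not stated in \cite{IMP}, but it can be extracted from the proof given there. What we add is the criterion in degree $n$, and the fact that for $n\geq3$ no lower positive degree admits an effective criterion. In particular, the codes with non-trivial translation, which a complete dictionary would have to list, do not form a recursive set. Equality of two codes is also undecidable (Corollary \ref{equality}). The codes in our undecidability results involve intersections. We do not settle the same question for sums of words, nor for the single pair $(n,i)=(2,1)$.

The paper falls into two parts. Sections \ref{s:forms} and \ref{s:top} give a method of translation that applies to every code and every group:
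$$
\Lim^i\bc\cong H^i(\bc(\Omega)),
$$
where $\Omega$ is the ring of noncommutative differential forms on $\Z[F]$ (Theorem \ref{derham}). It is derived from the standard complex of \cite{IMP}. The comparison of $\Omega$ with the cosimplicial ring of free products, together with the filtration used in it, is due to Castiglioni and Corti\~nas \cite{CC}; see also \cite{Cor}. We show that such a comparison respects all codes.

Sections \ref{s:tensor}--\ref{s:below} contain the proof of undecidability. It starts from Slobodskoi's theorem on finite quotients \cite{Slo} and the classical encoding of groups by subspaces, as in \cite{Lip,HTZ}. A trace argument turns the absence of non-zero solutions of a system of lattice inequalities into one inclusion in a tensor product. We write this inclusion in the letters $\f$ and $\rr$. Finally, we use torsion in $G$ to make its failure visible in any prescribed positive degree below the order.

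\section{The complex of forms}\label{s:forms}

\begin{defin}
A \emph{marked ring} is a ring $S$ with two-sided ideals $\rr(S)\subset\f(S)$. Morphisms of marked rings are ring homomorphisms carrying $\f$ into $\f$ and $\rr$ into $\rr$. The value of a code $\bc$ in $S$ is denoted by $\bc(S)$.
\end{defin}

A morphism $S\to S'$ maps $\bc(S)$ into $\bc(S')$. Define $n(\bc)$ by $n(\f)=n(\rr)=1$ and
\begin{gather*}
n(\ba\bb)=n(\ba)+n(\bb),\qquad n(\ba+\bb)=\min(n(\ba),n(\bb)),\\
n(\ba\cap\bb)=\max(n(\ba),n(\bb)).
\end{gather*}
By induction, in every marked ring
\begin{equation}\label{order}
\rr^{n(\bc)}\subset\bc\subset\f^{n(\bc)}.
\end{equation}
Taking $R=F\neq1$, we see that $n(\bc)$ is the order of $\bc$.

Fix a presentation $G=F/R$ and a basis $X$ of $F$, and put $\Lambda=\Z[F]$. Let $\Omega$ be the universal differential graded ring generated by $\Lambda$ (see \cite{CQ,CC}). Thus $\Omega^k=\Lambda\otimes(\Lambda/\Z)^{\otimes k}$ is spanned by the forms $a_0\,da_1\cdots da_k$. The cohomology of $\Omega$ is $\Z$, in degree zero. For $k\geq1$ the closed $k$-forms are identified with $\f^{\otimes k}$ by
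\begin{equation}\label{closed}
a_1\otimes\dots\otimes a_k\mapsto da_1\cdots da_k.
\end{equation}
As a ring, $\Omega$ is the tensor algebra of the $\Lambda$-bimodule $\Omega^1$. This bimodule is free on the $dx$, $x\in X$, since a derivation of $\Lambda$ can be prescribed arbitrarily on $X$. So $\Omega$ is obtained from $\Lambda$ by freely adjoining the variables $dx$. We mark it by the differential graded ideals
$$
\f(\Omega)=\f\oplus\Omega^{\geq1},\qquad \rr(\Omega)=\rr\oplus\Omega^{\geq1}.
$$
Every $\bc(\Omega)$ is then a subcomplex of $\Omega$.

Let $B^p=\Z[F*\dots*F]$, with $p+1$ factors, marked by means of the map $F*\dots*F\to G$. These rings form a cosimplicial marked ring $B$. Write $C(-)$ for the alternating sum complex. We use two known facts:
\begin{equation}\label{standard}
\Lim^i\bc\cong H^iC(\bc(B)),\qquad \Lim^i\f=0\qquad(i\geq0).
\end{equation}
The first is \cite[Theorem 2.12]{IMP}. For the second see \cite{IM} or \cite[Section 4]{IMP}.

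Let $I^p$ be the kernel of the folding map $B^p\to\Lambda$, and let $\mathrm{gr}$ refer to the filtration by powers of the cosimplicial ideal $I$. Let $W^p$ be the kernel of the sum of coordinates on $\Z\epsilon_0\oplus\dots\oplus\Z\epsilon_p$. The normalization of the cosimplicial group $W$ is $\Z$, placed in degree one and generated by $\epsilon_1-\epsilon_0$.

\begin{lem}\label{graded}
For every code $\bc$ and every $k\geq0$ there is an isomorphism of cosimplicial groups
$$
\mathrm{gr}^k\big(B/\bc(B)\big)\cong\big(\Omega/\bc(\Omega)\big)^k\otimes W^{\otimes k},
$$
in which the first factor on the right is constant.
\end{lem}

\begin{proof}
Consider the graded ring
$$
D=T_\Lambda(\Omega^1\otimes W^p)=\bigoplus_k\Omega^k\otimes(W^p)^{\otimes k},
$$
marked by the preimages of $\f,\rr\subset\Lambda$. Since $W^p$ is free abelian, induction on $\bc$ gives $\bc(D)=\bigoplus_k\bc(\Omega)^k\otimes(W^p)^{\otimes k}$.

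Choose $N$ larger than $k$ and than the orders of all subexpressions of $\bc$. Write $x^{(j)}$ for the $j$th copy of $x\in X$. The assignment
$$
x\mapsto x^{(0)},\qquad dx\otimes(\epsilon_j-\epsilon_0)\mapsto x^{(j)}-x^{(0)}
$$
defines an isomorphism of filtered marked rings $D/D^{\geq N}\to B^p/(I^p)^N$. Its inverse sends $x^{(j)}$ to $x+dx\otimes(\epsilon_j-\epsilon_0)$, which is a unit modulo $D^{\geq N}$. By \eqref{order}, every subexpression of $\bc$ contains the ideals that we have factored out. Hence evaluation of $\bc$ commutes with passing to these quotients, and we get the required isomorphism for each $p$.

It is cosimplicial. Indeed, $\mathrm{gr}\,B$ is generated by the constant ring $\Lambda$ and the classes of $x^{(j)}-x^{(l)}$, and these classes correspond to $dx\otimes(\epsilon_j-\epsilon_l)$.
\end{proof}

\begin{thm}\label{derham}
For every code $\bc$ and every $i\geq0$ there is an isomorphism
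$$
\Lim^i\bc\cong H^i(\bc(\Omega)),
$$
natural in the group and its presentation.
\end{thm}

\begin{proof}
With the Alexander--Whitney product, $C(B)$ is a differential graded ring whose degree zero part is $\Lambda$. The universal property gives a natural homomorphism $\kappa:\Omega\to C(B)$ with $\kappa(da)=a^{(1)}-a^{(0)}$. It maps $\Omega^k$ into the $k$th power of $I$. In particular, it maps $\f(\Omega)$ into $C(\f(B))$ and $\rr(\Omega)$ into $C(\rr(B))$. Since $C(\ba(B))\cdot C(\bb(B))\subset C((\ba\bb)(B))$, induction shows that $\kappa$ maps $\bc(\Omega)$ into $C(\bc(B))$.

Consider the induced map $\Omega/\bc(\Omega)\to C(B/\bc(B))$. Filter its source by the degree of forms and its target by the powers of $I$. Both filtrations are finite by \eqref{order}. By Lemma \ref{graded}, the map on the $k$th quotients is the tensor product of the group $(\Omega/\bc(\Omega))^k$ with
$$
\Z[-k]\to C(W^{\otimes k}),\qquad 1\mapsto(\epsilon_1-\epsilon_0)\otimes\dots\otimes(\epsilon_k-\epsilon_{k-1}).
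$$
The latter is a homotopy equivalence by the Eilenberg--Zilber theorem. So the map $\Omega/\bc(\Omega)\to C(B/\bc(B))$ is a quasi-isomorphism. So is $\kappa$ itself, because by \eqref{standard} both sides have cohomology $\Z\cdot1$. The five lemma and \eqref{standard} finish the proof.
\end{proof}

Let $E\subset\Omega$ be the contractible subcomplex with basis $\{x-1,\ dx\mid x\in X\}$.

\begin{lem}\label{acyclic}
For every code $\ba$ and $k\geq1$, multiplication gives isomorphisms of complexes
$$
\ba(\Omega)\otimes E^{\otimes k}\cong(\ba\f^k)(\Omega),\qquad E^{\otimes k}\cong\f^k(\Omega)/\f^{k+1}(\Omega).
$$
The complexes $(\ba\f^k)(\Omega)$ and $\f^k(\Omega)$ are acyclic.
\end{lem}

\begin{proof}
The ring $\Omega$ is the monoid ring of the free product of $F$ and a free monoid. By the Fox calculus, $\f(\Omega)$ is a free left $\Omega$-module on the elements $x-1$ and $dx$. Thus $\f(\Omega)=\Omega\otimes E$, and $J\cdot\f(\Omega)=J\otimes E$ for every ideal $J$. Now iterate.
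\end{proof}

This recovers the known fact that a code $\ba\f$ has trivial limits \cite{IM}.

\section{The top limit}\label{s:top}

To a code $\bc$ we attach a set $\Wd(\bc)$ of words in the letters $\f,\rr$. The set $\Wd(\f)$ consists of all non-empty words, and $\Wd(\rr)$ of all words involving $\rr$. Sums, intersections and products of codes correspond to unions, intersections and concatenations of sets of words. Membership in $\Wd(\bc)$ is checked by a finite recursion.

Let $\widehat S$ be the ring of integral power series in two non-commuting variables $a_\f,a_\rr$. We identify its monomials with words, and mark it by the series supported on $\Wd(\f)$ and on $\Wd(\rr)$.

\begin{lem}\label{words}
A word from $\Wd(\bc)$ is contained in $\bc$ in every marked ring, and every element of $\bc(\widehat S)$ is supported on $\Wd(\bc)$. Consequently, $\Wd(\bc)$ is the set of words contained in $\bc$ for all presentations.
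\end{lem}

\begin{proof}
The first two claims follow by induction on $\bc$. For the last one, take the presentation $\langle x,y\mid y\rangle$ and the morphism $\Z[F]\to\widehat S$ with $x\mapsto1+a_\f$, $y\mapsto1+a_\rr$. The image of a word contains the corresponding monomial.
\end{proof}

Recall from \cite{IMP} that the Moore complex of a cosimplicial abelian group $A$ has terms $(QA)^p=A^p/\sum_{j\geq1}d^jA^{p-1}$, and that $Q$ is exact. The $\f$-degree of $\bc$ is the least $k\geq0$ such that, for some presentation of $G$, the complex $Q(\f(B)/\bc(B))$ vanishes above degree $k$.

\begin{thm}\label{top}
Let $\bc$ be a code of order $n$.
\begin{enumerate}
\item For every non-trivial group, the $\f$-degree of $\bc$ is $n-1$.
\item For every group, $\Lim^i\bc=0$ for $i>n$, and $\Lim^n\bc$ is a natural quotient of $\g^{\otimes n}$.
\item If $\Wd(\bc)$ contains a word of length $n$ other than $\rr^n$, then $\Lim^n\bc=0$ for every group. Otherwise $\Lim^n\bc\neq0$ for $G=\Z$.
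\end{enumerate}
\end{thm}

\begin{proof}
(1) The group $W^p$ has the basis $\epsilon_l-\epsilon_0$, $1\leq l\leq p$, and for $j\geq1$ the image of $d^j$ is spanned by the basis elements with $l\neq j$. So $(QW^{\otimes k})^p$ is free on the surjections from a $k$-element set to a $p$-element set (cf.\ \cite{CC}). By \eqref{order}, the group $(\Omega/\bc(\Omega))^k$ is zero for $k\geq n$. It is non-zero for $k=n-1$, since $(dx)^{n-1}\notin\f^n(\Omega)$. Now apply Lemma \ref{graded}, the exactness of $Q$ and the splitting $B/\bc(B)=\Z\oplus\f(B)/\bc(B)$.

(2) We have $\bc(\Omega)^k=\Omega^k$ for $k\geq n$. By Theorem \ref{derham} and \eqref{closed}, this gives the vanishing and the formula
$$
\Lim^n\bc=\f^{\otimes n}/d\big(\bc(\Omega)^{n-1}\big).
$$
Up to sign, $da_1\cdots da_n$ is the differential of
\begin{equation}\label{primitive}
da_1\cdots da_{j-1}\cdot a_j\cdot da_{j+1}\cdots da_n.
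\end{equation}
If $a_j\in\rr$, this form lies in $\rr^n(\Omega)\subset\bc(\Omega)$. Hence $\Lim^n\bc$ is a quotient of $(\f/\rr)^{\otimes n}$.

(3) If a word of length $n$ in $\Wd(\bc)$ has $\f$ in position $j$, then \eqref{primitive} lies in $\bc(\Omega)$ for all $a_1,\dots,a_n\in\f$. So $\Lim^n\bc=0$.

Otherwise take $F=G=\langle x\rangle$ and the morphism $\Omega\to\widehat S$ with $x\mapsto1+a_\f$, $dx\mapsto a_\rr$. A form $\gamma\in\bc(\Omega)^{n-1}$ lies in $\f^n(\Omega)$, and by Lemma \ref{words} its image has no terms of length $n$. Therefore $\gamma$, and with it $d\gamma$, lies in $\f^{n+1}(\Omega)$. So the cocycle $(dx)^n$ is not a coboundary in $\bc(\Omega)$.
\end{proof}

We illustrate Theorem \ref{derham} by two translations.

\medskip\noindent
\textbf{The code $\rr^n+\f^{n+1}$} (cf.\ \cite{IM}). The quotient of $\bc(\Omega)$ by the acyclic complex $\f^{n+1}(\Omega)$ is the $n$th tensor power of the complex $R[F,F]/[F,F]\to F_{ab}$, placed in degrees $0$ and $1$. For $G=\Z/2$ we get
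$$
\Lim^i(\rr^n+\f^{n+1})=(\Z/2)^{\binom{n-1}{i-1}},\qquad1\leq i\leq n.
$$
Thus all the limits in degrees $1,\dots,n$ can be non-zero at once.

\medskip\noindent
\textbf{The code of a simplicial complex.} Let $K$ be a simplicial complex on $\{1,\dots,m\}$. For each non-face of $K$ take the word of length $m$ that has $\rr$ exactly in the positions of this non-face. Let $\bc_K$ be the sum of these words and $\f^{m+1}$. For $F=G=\Z$, Lemma \ref{acyclic} identifies $\f^m(\Omega)/\bc_K(\Omega)$ with the augmented cochain complex of $K$, shifted by one. Hence, for $G=\Z$,
$$
\Lim^i\bc_K=\widetilde H^{i-2}(K;\Z).
$$

\section{Tensor products of subspaces}\label{s:tensor}

Let $\Gamma$ be a group given by a finite presentation, and let $w$ be a word in its generators. We say that $w$ \emph{dies} if its image in every finite quotient of $\Gamma$ is trivial, and that it \emph{survives} otherwise.

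\begin{thm}[Slobodskoi \cite{Slo}; see also \cite{BW}]\label{slob}
No algorithm decides, given $(\Gamma,w)$, whether $w$ dies.
\end{thm}

A \emph{lattice term} is an expression built from variables and the constants $0,1$ by $+$ and $\cap$. The dual $T^*$ of a term $T$ is obtained by interchanging $+$ with $\cap$ and $0$ with $1$. For subspaces $X=(X_a)$ of a vector space of any dimension, we have $T^*(X)^\perp=T(X^\perp)$ in the dual space.

A \emph{system} is a finite list of inequalities $S_j\leq T_j$ between lattice terms. We always include in it the inequality $\xi\leq\xi$ for each variable $\xi$. A \emph{solution} is a finite-dimensional $\FF_2$-space $H$ with subspaces $Y=(Y_a)$, one for each variable, such that $S_j(Y)\subset T_j(Y)$ for all $j$. The next lemma is a form of the von Staudt encoding (cf.\ \cite{Lip,HTZ}), adjusted to control the parity of the dimension.

\begin{lem}\label{system}
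From $(\Gamma,w)$ one can compute a system which has only the solution $H=0$ if $w$ dies, and has a solution of odd dimension if $w$ survives.
\end{lem}

\begin{proof}
Put $\Gamma'=\Gamma*F(g_1,g_2,g_3)$ and $w_l=g_lwg_l^{-1}$. Call a finite-dimensional $\FF_2[\Gamma']$-module $M$ \emph{good} if $w_1,w_2,w_3$ have no common non-zero fixed vector. If $w$ dies, then every good module is zero, since $GL(M)$ is finite.

Suppose that $w$ is non-trivial in a finite quotient $\bar\Gamma$. Let $M$ be the one of the $\Gamma$-modules $\FF_2[\bar\Gamma]$ and $\FF_2[\bar\Gamma]\oplus\FF_2$ that has odd dimension. The fixed space of $w$ has codimension at least $|\bar\Gamma|/2\geq(\dim M)/3$. So three suitable translates of it under $GL(M)$ have zero intersection, and $M$ extends to a good module.

It remains to write a system whose solutions are the spaces $M^3$ with $M$ good. Introduce names for inverses and for initial segments of words. This gives a monoid presentation of $\Gamma'$ with a finite generating set $\Sigma\ni1,w_1,w_2,w_3$ and with relations of the form $c=ba$, including $a=1a$ and $a=a1$ for all $a\in\Sigma$. Take variables $H_1,H_2,H_3$ and $A_a,B_a,C_a$ for $a\in\Sigma$. Impose the following conditions, all expressible by lattice inequalities:
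\begin{gather*}
H=H_1\oplus H_2\oplus H_3,\\
A_a\oplus H_2=H_1\oplus H_2,\quad B_a\oplus H_3=H_2\oplus H_3,\quad C_a\oplus H_3=H_1\oplus H_3,\\
A_1\oplus H_1=H_1\oplus H_2,\quad B_1\oplus H_2=H_2\oplus H_3,\\
C_c\subset A_a+B_b\ \text{ for each relation }c=ba,\\
A_1\cap A_{w_1}\cap A_{w_2}\cap A_{w_3}=0.
\end{gather*}
The second line says that $A_a,B_a,C_a$ are the graphs of maps $\alpha_a:H_1\to H_2$, $\beta_a:H_2\to H_3$ and $\gamma_a:H_1\to H_3$. The third says that $\alpha_1$ and $\beta_1$ are invertible, and we use them to identify $H_1=H_2=H_3=M$. The fourth says that $\gamma_c=\beta_b\alpha_a$. It follows that $\alpha_a=\beta_a=\gamma_a$ and that these maps form a representation of $\Gamma'$. The last line says that it is good. Conversely, a good module gives a solution in this way.
\end{proof}

\begin{lem}\label{trace}
Suppose that a system $\{S_j\leq T_j\}$ has only the zero solution. Then for all $\FF_2$-spaces $P,P'$ and all subspaces $X_a\subset P$, $Y_a\subset P'$,
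$$
\bigcap_a\,(X_a\otimes P'+P\otimes Y_a)\ \subset\ \sum_jT_j^*(X)\otimes S_j(Y).
$$
\end{lem}

\begin{proof}
Otherwise there are an element $v$ of the left side and a functional $\varphi$ on $P\otimes P'$ that vanishes on the right side and has $\varphi(v)=1$. Regard them as maps $v:P^*\to P'$ and $\varphi:P'\to P^*$. Then $v(X_a^\perp)\subset Y_a$, and so $v(T(X^\perp))\subset T(Y)$ for every term $T$. Also $\varphi(S_j(Y))\subset T_j^*(X)^\perp=T_j(X^\perp)$. Hence $\zeta=v\varphi:P'\to P'$ satisfies
$$
\zeta(S_j(Y))\subset T_j(Y)
$$
for all $j$. In particular, $\zeta$ preserves each $Y_a$.

The operator $\zeta$ has finite rank and trace $1$, so it is not nilpotent. By Fitting's lemma, $P'=H\oplus H'$, where $H\neq0$ is finite-dimensional, and $\zeta$ is invertible on $H$ and nilpotent on $H'$. The two projections are polynomials in $\zeta$, so they preserve each $Y_a$. Therefore $T(Y)\cap H=T(Y\cap H)$ for every term $T$, the right side being computed in $H$. Since $\zeta$ maps each $Y_a\cap H$ onto itself,
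$$
S_j(Y\cap H)=\zeta\big(S_j(Y\cap H)\big)\subset T_j(Y)\cap H=T_j(Y\cap H).
$$
So $H$ is a non-zero solution, a contradiction.
\end{proof}

\section{Subspaces as $\f\rr$-codes}\label{s:codes}

Put $V=F_{ab}$ and identify $\f^k/\f^{k+1}$ with $V^{\otimes k}$. Fix $s\geq3$, and put $h=2s+1$ and $\ell=3s+1$. For $1\leq a\leq s$ define a code of order $\ell$ by
$$
\bx_a=\f^{\ell+1}+\Big(\f^\ell\cap\Big(\f^a\rr\f^{h-a}+\f^{h-a}\rr\f^a+\rr\f^h+\f^h\rr+\sum_{i+j=\ell-2}\f^i\rr\f^j\Big)\Big),
$$
where factors $\f^0$ are omitted. Let $\bar\bx_a=\bx_a/\f^{\ell+1}\subset V^{\otimes\ell}$. We show that any two families of $s$ subgroups of $\Z^N$ occur simultaneously as retracts of the family $(\bar\bx_a)$.

\begin{lem}\label{realize}
Let $U$ be a free abelian group of finite rank, and let $M_a,M'_a\subset2U$, $1\leq a\leq s$, be subgroups. There are a finite presentation and additive maps
$$
\sigma,\sigma':U\to V^{\otimes\ell},\qquad\pi,\pi':V^{\otimes\ell}\to U,\qquad\Pi:\Z[F]\to U\otimes U
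$$
with the following properties:
\begin{enumerate}
\item $\pi\sigma=\pi'\sigma'=\mathrm{id}$;
\item $\Pi$ vanishes on $\f^{2\ell+1}$, induces $\pi\otimes\pi'$ on $V^{\otimes2\ell}$, and maps $\rr$ into $2(U\otimes U)$;
\item $\pi(\bar\bx_a)\subset M_a$ and $\pi'(\bar\bx_a)\subset M'_a$;
\item $\sigma(M_a)\subset\bar\bx_a$ and $\sigma'(M'_a)\subset\bar\bx_a$.
\end{enumerate}
\end{lem}

\begin{proof}
The generators of $F$ occupy positions $1,\dots,2\ell$. Position $s+1$ carries a basis of $U$, position $\ell+s+1$ carries a basis of a second copy $U'$ of $U$, and every other position $j$ carries one generator $t_j$. Commutators are left-normed, with $[x,y]=xyx^{-1}y^{-1}$. There are three kinds of relators:
\begin{itemize}
\item the commutators of generators whose positions differ by at least $2$;
\item the commutators $\rho_{a,u}=[t_{a+1},\dots,t_{a+s}]$, where $u$ runs over a finite generating set of $M_a$, and $t_{s+1}$ stands for a word in the generators of position $s+1$ representing $u$;
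\item the commutators $\rho'_{a,u}$, defined in the same way from $M'_a\subset U'$ with all positions shifted by $\ell$.
\end{itemize}
Note that $a+1\leq s+1\leq a+s$ for every $a$.

Let $\Z\oplus U$ and $\Z\oplus U'$ be square-zero extensions of $\Z$. Consider matrices over their tensor product, with rows and columns numbered $0,\dots,2\ell$ and with matrix units $e_{ij}$. Define a representation $\theta$ of $\Z[F]$ on generators by
$$
t_j\mapsto1+e_{j-1,j},\qquad u\mapsto1+ue_{s,s+1},\qquad u'\mapsto1+u'e_{\ell+s,\ell+s+1}.
$$
It sends the relators of the first kind to $1$, and
\begin{equation}\label{relators}
\theta(\rho_{a,u})=1+ue_{a,a+s},\qquad\theta(\rho'_{a,u})=1+ue_{\ell+a,\ell+a+s}.
\end{equation}
For $\alpha\in\f^k$, the entry $\theta(\alpha)_{ij}$ vanishes when $j-i<k$. So the entries $(0,\ell)$ and $(\ell,2\ell)$ define maps $\pi$ and $\pi'$ from $\f^\ell/\f^{\ell+1}$ to $U$ and $U'$. Let $\Pi$ be the $U\otimes U'$-component of the entry $(0,2\ell)$. In the tensor algebra $T(V)$ define the Lie monomials
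$$
\sigma(u)=[t_1,\dots,t_s,u,t_{s+2},\dots,t_\ell],
$$
and define $\sigma'$ by shifting the positions by $\ell$. Now (1) and (2) follow by matrix multiplication. For the last part of (2), observe that all relators are mapped to $1$ modulo $2$. We prove (3) and (4) for $\pi$ and $\sigma$; the proof for $\pi'$ and $\sigma'$ is the same.

(3) Let $\alpha\in\f^i$, $\beta\in\f^j$, and let $\rho$ be a relator. By \eqref{relators}, the entry $(0,\ell)$ of $\theta(\alpha(\rho-1)\beta)$ vanishes unless $\rho=\rho_{b,u}$ with $i\leq b\leq h-j$. In that case it is an integer multiple of $u$. So this entry maps $\f^a\rr\f^{h-a}$ into $M_a$. It kills the other words involving $\rr$ in the definition of $\bx_a$, because none of $h-a$, $0$, $h$ lies in $\{1,\dots,s\}$, and $\ell-2>h$.

(4) Let $J\subset T(V)$ be the ideal generated by the Lie brackets of generators whose positions differ by at least $2$. The relators of the first kind show that $J\cap V^{\otimes\ell}\subset\bar\bx_a$. Suppose that $c_1,c_2,c_3$ are Lie monomials in the letters of three consecutive non-empty intervals of positions. Then $[c_1,c_3]\in J$, and the Jacobi identity gives $[[c_1,c_2],c_3]\equiv[c_1,[c_2,c_3]]$ modulo $J$. So, modulo $J$, the element $\sigma(u)$ does not depend on the placement of brackets.

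For a chosen generator $u$ of $M_a$, let $\bar\rho\in V^{\otimes s}$ be the class of $\rho_{a,u}-1\in\rr\cap\f^s$. Put $c=[t_1,\dots,t_a]$ and $c'=[t_{a+s+1},\dots,t_\ell]$, of degrees $a$ and $h-a$. Then
$$
\sigma(u)\equiv[[c,\bar\rho],c']=c\bar\rho c'+c'\bar\rho c-\bar\rho cc'-c'c\bar\rho\pmod J.
$$
The four summands are classes of elements of $\f^\ell$ lying in $\f^a\rr\f^{h-a}$, $\f^{h-a}\rr\f^a$, $\rr\f^h$ and $\f^h\rr$ respectively. Hence $\sigma(u)\in\bar\bx_a$.
\end{proof}

\begin{prop}\label{pair}
From $(\Gamma,w)$ and an integer $n$ one can compute $m\geq n$ and codes $\bq,\bp$ of order $m$, with $\bq\subset\bp$ in every marked ring, such that the following holds.
\begin{enumerate}
\item If $w$ dies, then $\bp=\bq$ for every presentation of every group.
\item If $w$ survives, then there are a finite presentation, an element $v\in\f^m$ with $4v\in\bp$, and an additive map $\mu:\Z[F]\to\Q$ such that
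$$
\mu(\f^{m+1})=0,\quad\mu(\rr+\bp)\subset\Z,\quad\mu(\bq)\subset4\Z,\quad\mu(v)\in\tfrac12+\Z.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Take the system $\{S_j\leq T_j\}$ of Lemma \ref{system}, and number its variables by $5,\dots,s$. Adding unused variables, we may assume that $m=2\ell\geq n$. The first four codes $\bx_a$ serve to force characteristic two, by means of the Fano configuration. Put
$$
\bu=\bx_4\cap(\bx_1+\bx_2+\bx_3),\qquad\bu'=\bu\cap\sum\big((\bx_a+\bx_b)\cap(\bx_c+\bx_4)\big),
$$
where $(a,b,c)$ runs over the cyclic permutations of $(1,2,3)$. Let $e=e_1+e_2+e_3\in\bu$ with $e_a\in\bx_a$. The three elements $e_a+e_b=e-e_c$ add up to $2e$, so $2e\in\bu'$. Thus $P=\bu/\bu'$ is an $\FF_2$-space for every presentation. Put
\begin{align*}
\by_a&=\bu'+(\bu\cap\bx_a)\quad(5\leq a\leq s),&\bo&=\f^{m+1}+\bu'\bu+\bu\bu',\\
\bq&=\bo+\sum_jT_j^*(\by)\,S_j(\by),&\bp&=\bq+\bigcap_a(\bo+\by_a\bu+\bu\by_a).
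\end{align*}
Here the constants $0$ and $1$ in lattice terms are read as $\bu'$ and $\bu$.

For subgroups $A,A'$ of the free abelian group $V^{\otimes\ell}$, the map $A\otimes A'\to V^{\otimes m}$ is injective. So multiplication identifies $P\otimes P$ with $(\bo+\bu\bu)/\bo$. Now (1) is Lemma \ref{trace} for $P'=P$ and $X_a=Y_a=\by_a/\bu'$.

For (2), take a solution $(H,Y)$ with $H=\FF_2^N$ and $N$ odd. Identify $H$ with its dual by the dot product. Let $U=(\Z^N)^3$, let $L_1,L_2,L_3$ be its summands, and let $L_4\cong\Z^N$ be the diagonal. Put $M_a=M'_a=2L_a$ for $a\leq4$. On these subgroups the terms defining $\bu$ and $\bu'$ take the values $2L_4$ and $4L_4$. Identify $2L_4/4L_4$ with $H$. For $a\geq5$ let $M_a$ and $M'_a$ be the preimages in $2L_4$ of $Y_a^\perp$ and $Y_a$.

Apply Lemma \ref{realize}. The inclusions (3) and (4) of that lemma pass to all expressions formed by sums and intersections. Hence $\sigma$ and $\pi$ induce maps $H\to P\to H$ carrying $Y_a^\perp$ into $\by_a/\bu'$ and back. The maps $\sigma'$ and $\pi'$ do the same for $Y_a$.

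Let $\iota\in L_4\otimes L_4=\Z^N\otimes\Z^N$ be the identity matrix, and let $v\in\f^m$ represent $(\sigma\otimes\sigma')(\iota)$. Then $4v\in\bo+\bu\bu$, and its class in $P\otimes P$ is the image of the identity matrix in $H\otimes H$. This matrix lies in $Y_a^\perp\otimes H+H\otimes Y_a$ for every $a$. Therefore $4v\in\bp$.

Let $\tau:U\otimes U\to\Z$ be the dot product of the first components, and put $\mu=\frac12\tau\Pi$. Then $\mu(\f^{m+1})=0$, $\mu(\rr)\subset\Z$ and $\mu(v)=N/2$. Next, $\Pi(\bp)\subset2L_4\otimes2L_4$. On this group $\tau/4$ is integral, and modulo $2$ it is the dot product on $H\otimes H$. In particular $\mu(\bp)\subset2\Z$. Finally, the image of $\Pi(\bq)$ in $H\otimes H$ lies in $\sum_jT_j(Y)^\perp\otimes S_j(Y)$. The dot product vanishes there, since $S_j(Y)\subset T_j(Y)$. So $\mu(\bq)\subset4\Z$.
\end{proof}

In case (2) we have $4v\in\bp\setminus\bq$. Theorem \ref{slob} therefore gives the following.

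\begin{cor}\label{equality}
No algorithm decides whether two codes define the same ideal for all presentations. \qed
\end{cor}

\section{Limits below the top}\label{s:below}

Fix $n\geq3$ and $1\leq i\leq n-1$. Put $k=\max(1,i-1)$, so that $n-k\geq2$. Take $m,\bp,\bq$ from Proposition \ref{pair}. For codes $\by$ and $\mathbf h$ write
$$
\langle\by,\mathbf h\rangle=\by\mathbf h\f\cap\f^m\mathbf h(\rr+\f\f),
$$
and define
\begin{equation}\label{thecode}
\begin{aligned}
\ba&=\langle\bq,\rr\rangle+\langle\bp,\rr\f+\f\rr\rangle+\langle\bp,\rr\rangle\f+(\rr\rr\cap\f^{n-k}),\\
\bb&=\ba+\langle\bp,\rr\rangle,\\
\bc&=\ba\f^k+\bb\rr^k.
\end{aligned}
\end{equation}
The codes $\ba$ and $\bb$ have order $n-k$, so $\bc$ has order $n$. In every marked ring $\bb\f\subset\ba\subset\bb\subset\rr$.

The last summand of $\ba$ is needed to bring the order down, but it threatens to erase the difference between $\bp$ and $\bq$, which comes from products of two relators. The intersection $\langle-,\rr\rangle$ moves this difference into a $\mathsf{Tor}$-group, similar to the one in the translation of $\rr\rr+\f\f\f$. There it is visible modulo $\rr\rr$, as the next lemma shows.

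\begin{lem}\label{witness}
Suppose that $w$ survives. There are a finite presentation, with a generator $z$ occurring in no relator, a form $\omega\in\bb(\Omega)$ of degree $i-k$, and an additive map $\lambda:\Omega\to\Q/\Z$ such that
$$
d\omega\in\ba(\Omega),\qquad\lambda(\ba(\Omega))=\lambda(d\,\bb(\Omega))=0,\qquad\lambda(\omega)=\tfrac12.
$$
\end{lem}

\begin{proof}
Let $F_1\to G_1$, $v$ and $\mu_1$ be given by Proposition \ref{pair}(2). Let $F_2\to G_2$ be the presentation $\langle y\mid y^4\rangle$. Put $\Lambda_j=\Z[F_j]$, and denote the value of a code in $\Lambda_j$ by the subscript $j$. Define $\mu_2:\Lambda_2\to\frac14\Z$ by $\mu_2(y^t)=t/4$. Then $\mu_2(\f_2^2)=0$ and $\mu_2(\rr_2)\subset\Z$.

Let $F=F_1*F_2*F(x,x',z)$. Take the relators of $G_1$ and $G_2$, and add the relator $[x,x']$ if $i=1$. Put
$$
\omega=4v\,\delta\,(y-1),\qquad\text{where}\quad\delta=\begin{cases}[x,x']-1,&i=1,\\ dx,&i\geq2.\end{cases}
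$$
The degree of $\omega$ is $i-k$. In both cases $\delta\in\rr(\Omega)$ and $d\delta\in(\rr\f+\f\rr)(\Omega)$. We have $4v\in\bp_1$, $v\in\f_1^m$ and $4(y-1)\in\rr_2+\f_2^2$. Hence $\omega\in\langle\bp,\rr\rangle(\Omega)$ and $4v\,d\delta\,(y-1)\in\langle\bp,\rr\f+\f\rr\rangle(\Omega)$. The other two terms of $d\omega$ lie in $(\rr\rr\cap\f^{m+2})(\Omega)$. So $d\omega\in\ba(\Omega)$.

\smallskip
\emph{A triangular representation.} Consider the following ring of matrices over $\Lambda_1\otimes\Lambda_2$, and the following ideal in it:
$$
\mathcal T=\begin{pmatrix}\Lambda_1&\Lambda_1&\Lambda_1\otimes\Lambda_2\\0&\Z&\Lambda_2\\0&0&\Lambda_2\end{pmatrix},\qquad
\mathcal R=\begin{pmatrix}\rr_1&\rr_1&\Lambda_1\otimes\Lambda_2\\0&0&\rr_2\\0&0&\rr_2\end{pmatrix}.
$$
Define a ring homomorphism $\Theta:\Omega\to\mathcal T$ by $g\mapsto\mathrm{diag}(g,1,1)$ for $g\in F_1$, $y\mapsto\mathrm{diag}(1,1,y)$, $z\mapsto1$, and
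\begin{align*}
&x\mapsto1+e_{12},\quad x'\mapsto1+e_{23},\quad dx\mapsto0&&\text{if }i=1,\\
&x\mapsto1,\quad x'\mapsto1,\quad dx\mapsto e_{13}&&\text{if }i\geq2.
\end{align*}
The differentials of all other generators are sent to zero. Then $\Theta(\delta)=e_{13}$ and $\Theta(\rr(\Omega))\subset\mathcal R$. The entries $(1,1)$ and $(3,3)$ are morphisms of marked rings from $\Omega$ to $\Lambda_1$ and $\Lambda_2$. Write $\alpha_{ab}$ for the entries of $\Theta(\alpha)$, and put $\chi(\alpha)=\alpha_{13}$. Matrix multiplication gives
\begin{equation}\label{corner}
\begin{aligned}
\chi\big((\rr\rr)(\Omega)\big)&\subset\rr_1\otimes\Lambda_2+\Lambda_1\otimes\rr_2,\\
\chi\big((\rr\f+\f\rr)(\Omega)\big)&\subset\f_1\otimes\Lambda_2+\Lambda_1\otimes\f_2.
\end{aligned}
\end{equation}
For $\alpha\in\f^m(\Omega)$, $\eta\in\rr(\Omega)$ and $\beta\in\f(\Omega)$ we have
$$
\chi(\alpha\eta\beta)=\alpha_{11}\eta_{13}\beta_{33}+\alpha_{11}(\eta_{11}\beta_{13}+\eta_{12}\beta_{23})+(\alpha_{12}\eta_{23}+\alpha_{13}\eta_{33})\beta_{33}.
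$$
Putting $J=\f_1^m\rr_1\otimes\Lambda_2+\Lambda_1\otimes\rr_2\f_2$, we get
\begin{equation}\label{triple}
\chi(\alpha\eta\beta)\equiv\alpha_{11}\,\chi(\eta)\,\beta_{33}\pmod J.
\end{equation}

\smallskip
\emph{The functional.} Modulo $\Z$, the map $\mu_j$ factors through the free abelian group $\Z[G_j]$. So there is an additive map $\nu_j:\Lambda_j\to\Q$ vanishing on $\rr_j$ such that $\mu'_j=\mu_j-\nu_j$ is integer-valued. Let $\lambda$ be the reduction of $(\nu_1\otimes\nu_2)\chi$ modulo $\Z$. By \eqref{corner}, it vanishes on $(\rr\rr)(\Omega)$. We have
$$
\nu_1\otimes\nu_2=\mu_1\otimes\mu_2-\mu_1\otimes\mu'_2-\mu'_1\otimes\mu_2+\mu'_1\otimes\mu'_2,
$$
and each of the four terms vanishes on $J$. By \eqref{triple}, $\chi$ maps $\langle\bp,\rr\rangle(\Omega)$ into
$$
(\bp_1\otimes\Lambda_2+J)\cap(\Lambda_1\otimes(\rr_2+\f_2^2)+J).
$$
The second term is integral on the first of these two groups, the third is integral on the second, and the fourth is integral everywhere. Therefore
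\begin{equation}\label{lambda}
\lambda\equiv(\mu_1\otimes\mu_2)\chi\pmod\Z\qquad\text{on }\langle\bp,\rr\rangle(\Omega).
\end{equation}
In particular, $\lambda(\omega)=\mu_1(4v)\,\mu_2(y-1)=\frac12$ in $\Q/\Z$.

The first three summands of $\ba$ lie in $\langle\bp,\rr\rangle$, so \eqref{lambda} applies to them. By \eqref{triple}, $\chi$ maps the first into $\bq_1\otimes\Lambda_2+J$, where $\mu_1\otimes\mu_2$ is integral because $\mu_1(\bq_1)\subset4\Z$. By \eqref{corner} and \eqref{triple}, it maps the second and the third into $\f_1^{m+1}\otimes\Lambda_2+\Lambda_1\otimes\f_2^2$, where $\mu_1\otimes\mu_2$ vanishes. The fourth summand lies in $\rr\rr$. Thus $\lambda(\ba(\Omega))=0$.

Finally, we show that $\lambda$ vanishes on $d\,\rr(\Omega)\supset d\,\bb(\Omega)$. Modulo $(\rr\rr)(\Omega)$, this group is spanned by the forms $\alpha\,d\rho\,\beta$, where $\alpha,\beta\in\Z[F]$ and $\rho$ is a relator. But $\Theta(d\rho)=0$: if $i=1$, then $\Theta$ kills all differentials, and if $i\geq2$, then $x$ does not occur in $\rho$.
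\end{proof}

\begin{thm}\label{main}
Let $n\geq3$ and $1\leq i\leq n-1$. From $(\Gamma,w)$ one can compute a code $\bc$ of order $n$ such that
\begin{enumerate}
\item if $w$ dies, then all limits of $\bc$ vanish for all groups;
\item if $w$ survives, then $\Lim^i\bc\neq0$ for some finitely presented group.
\end{enumerate}
Consequently, for $n\geq3$ and $i\geq1$, the vanishing of the functor $\Lim^i$ on codes of order $n$ is decidable if and only if $i\geq n$.
\end{thm}

\begin{proof}
Take the code \eqref{thecode}. If $w$ dies, then for all presentations $\bp=\bq$, hence $\bb=\ba$ and $\bc=\ba\f^k$. The limits of this functor vanish by Theorem \ref{derham} and Lemma \ref{acyclic}.

Suppose that $w$ survives, and apply Lemma \ref{witness}. Let $\varepsilon:\f(\Omega)\to\Z$ be the coefficient of $dz$ in $\f(\Omega)/\f^2(\Omega)=E$. Since $z$ occurs in no relator, $\varepsilon$ vanishes on $d\,\rr(\Omega)$. On the complex
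$$
(\bb\f^k)(\Omega)=\bb(\Omega)\otimes E^{\otimes k}\supset\bc(\Omega)
$$
consider the functional $\tilde\lambda=\lambda\otimes\varepsilon^{\otimes k}$. It vanishes on the subcomplex $(\ba\f^k)(\Omega)$, which contains $(\bb\f^{k+1})(\Omega)$. Hence
$$
\tilde\lambda(\beta\varphi_1\cdots\varphi_k)=\lambda(\beta)\,\varepsilon(\varphi_1)\cdots\varepsilon(\varphi_k)
$$
for all $\beta\in\bb(\Omega)$ and $\varphi_j\in\f(\Omega)$. By the Leibniz rule, $\tilde\lambda$ vanishes on $d\,(\bb\rr^k)(\Omega)$. So it vanishes on all coboundaries of $\bc(\Omega)$.

The form $\omega(dz)^k\in\bc(\Omega)$ has degree $i$, and its differential lies in the acyclic complex $(\ba\f^k)(\Omega)$. Subtracting a suitable element of that complex, we obtain an $i$-cocycle of $\bc(\Omega)$ on which $\tilde\lambda$ equals $\frac12$. By Theorem \ref{derham}, $\Lim^i\bc\neq0$.

The last statement follows from Theorems \ref{slob} and \ref{top}.
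\end{proof}

For a code of order $n$ whose $n$th limit vanishes, Theorem \ref{top} bounds the degrees of the non-zero limits by $n-1$. This cannot be improved effectively, even on codes with trivial translation.

\begin{cor}
Let $\beta$ be a computable function from codes to integers such that $\Lim^j\bc=0$ for all groups and all $j>\beta(\bc)$. Then for every $n\geq3$ there is a code $\bc$ of order $n$ with $\beta(\bc)\geq n-1$, all of whose limits vanish for all groups.
\end{cor}

\begin{proof}
Otherwise the inequality $\beta(\bc)\leq n-2$ would separate the two cases of Theorem \ref{main} for $i=n-1$, contrary to Theorem \ref{slob}.
\end{proof}

The table summarizes our results for codes of order $n$.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||l|}
\hline
degree & the functor $\Lim^i\bc$\\ \hline
$i>n$ & zero\\ \hline
$i=n$ & non-zero exactly when $\rr^n$ is the only word of length $n$ in $\bc$\\ \hline
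$1\leq i<n$, $n\geq3$ & vanishing is undecidable\\ \hline
$i=1$, $n=2$ & decidability of vanishing is not settled here\\ \hline
\end{tabular}
\end{center}

\end{document}
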